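\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\divi}{div}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Unavoidable ramification]{On unavoidable ramification for branched coverings of projective space}
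\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gaffney and Lazarsfeld, a branched covering of $\PP^n$ of degree greater than $n$ has a point at which $n+1$ sheets come together. We prove that ramification along several disjoint groups of sheets is also unavoidable. If the source is smooth and the degree exceeds an explicit function of $n$, then for every $2\le a\le n+1$ some fiber contains a group of $a$ coincident sheets and $n+1-a$ further pairs of coincident sheets. No genericity is assumed. For coverings of large degree of $\PP^2$ and $\PP^3$ this determines all unavoidable ramification types. We also show that every normal covering of $\PP^2$ of degree at least $6$ has a fiber with four ramified sheets, which fails in degree $4$.
\end{abstract}
\subjclass[2020]{14E20, 14E22, 14C17, 14N05, 14H50}
\maketitle

\section{Introduction}

A \emph{branched covering} of the complex projective space $\PP^n$ is a finite surjective morphism $f:X\to\PP^n$, where $X$ is a normal irreducible variety. Let $N$ be its degree. The \emph{local degree} $e_f(x)$ is the number of sheets that come together at $x\in X$, so that the fiber over a point $y$ is the zero-cycle of degree $N$
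\begin{equation}\label{eq:fiber}
f^*y=\sum_{f(x)=y}e_f(x)\,x .
\end{equation}
A \emph{ramification type} is a list $\ba=(a_1,\dots,a_k)$ of integers $a_i\ge2$. It defines the closed set
\begin{equation}\label{eq:locus}
\Sigma_\ba(f)=\{y\in\PP^n\mid a_1x_1+\dots+a_kx_k\le f^*y\ \text{ for some } x_1,\dots,x_k\in X\}.
\end{equation}
The points $x_i$ may coincide, in which case their multiplicities add up. In other words, over a point of $\Sigma_\ba(f)$ there are $k$ \emph{disjoint} groups of $a_1,\dots,a_k$ sheets, and each group comes together. The expected codimension of $\Sigma_\ba(f)$ is $c(\ba)=\sum_i(a_i-1)$.

For types with a single part, Gaffney--Lazarsfeld~\cite{GL} proved that $\dim\Sigma_{(a)}(f)\ge n-a+1$ whenever $a\le\min(N,n+1)$. This extends the simple connectivity of $\PP^n$, and it is one of the basic applications of the connectedness theorem of Fulton--Hansen and Deligne; see \cite{FL} and \cite[\S3.4]{PAG} for this circle of questions. It leaves open which types with several parts must occur. Connectedness forces ramification loci to meet, but they can meet by sharing a sheet. For instance, a general net of conics defines a covering of $\PP^2$ of degree $4$ with $\Sigma_{(2,2)}=\emptyset$. For sufficiently generic maps there are enumerative formulas for multiple points and multisingularities, see Kleiman~\cite{Kl} and Kazarian~\cite{Ka}. They contain terms of both signs, so they do not by themselves show that a locus is non-empty.

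We show that for \emph{hook types} $\ba=(a,2,\dots,2)$ such failures are confined to small degree. Our main result, Theorem~\ref{thm:main}, states that if $X$ is smooth and $c=c(\ba)\le n$, then
\[
N\ge c^2\,16^{c+1}\quad\Longrightarrow\quad\dim\Sigma_\ba(f)\ge n-c .
\]
The bound does not depend on $X$ or on the degree of the branch divisor, and $f$ may be arbitrarily degenerate. In particular, in large degree some fiber has at least $2n$ ramified sheets, where \cite{GL} gives $n+1$. We know of no earlier existence theorem of this kind for arbitrary coverings.

The proof has two ingredients. In \S\ref{sec:slope} we refine the Gaffney--Lazarsfeld theorem by finding, inside the locus $e_f\ge a$, a subvariety on which the ramification divisor has controlled degree. This uses Lazarsfeld's positivity theorem~\cite{La} for the Tschirnhausen bundle. In \S\ref{sec:collisions} we bound the number of times that a single further sheet runs into given groups of sheets.

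In \S\ref{sec:main} we add pairs of sheets one at a time, in the manner of the iteration method of~\cite{Kl}. By the Hodge index theorem, only a fraction $O(1/N)$ of the cycle is lost at each step. Consequences and examples are collected in \S\ref{sec:applications}. They include the full list of unavoidable types for $n\le3$ and large $N$.

Section~\ref{sec:small} treats the type $(2,2)$ in small degree. We prove that it occurs for every normal covering of degree $N\ge6$, see Theorem~\ref{thm:six}. The global part of that argument is the Hodge index inequality used by Kulikov~\cite{Ku} for generic coverings. The new part is a local inequality valid for all normal triple coverings.

Two cases are not settled here: types with two parts $\ge3$, the first of which is $(3,3)$ for $n=4$, and the type $(2,2)$ for $n=2$, $N=5$.

\section{Preliminaries}

We write $H$ for the hyperplane class of $\PP^n$ and for its pull-backs. The \emph{degree} of an $m$-cycle $\alpha$ on a scheme finite over $\PP^n$ is $\deg\alpha=H^m\cdot\alpha$.

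\subsection{Local degrees}\label{ss:local}
The assignment $y\mapsto f^*y$ is a morphism $\PP^n\to\Sym^NX$. Hence the local degrees of the points of a nearby fiber that lie close to $x$ add up to $e_f(x)$. It also follows that $e_f$ is upper semicontinuous, and that the condition $\sum a_ix_i\le f^*y$ is closed in $(y,x_1,\dots,x_k)$. If $X$ is smooth, then $f$ is flat and $e_f(x)$ is the length of the scheme-theoretic fiber at $x$.

\begin{remark}\label{rem:section}
Let $\Lambda\subset\PP^n$ be a general linear subspace of dimension $c\ge1$. By Bertini's theorems $f^{-1}(\Lambda)\to\Lambda$ is a branched covering of degree $N$, with smooth source if $X$ is smooth. Its fibers~\eqref{eq:fiber} agree with those of $f$ at general points of $\Lambda$, hence everywhere. To prove that $\dim\Sigma_\ba(f)\ge n-c$ it is therefore enough to prove that $\Sigma_\ba\ne\emptyset$ for coverings of $\PP^c$.
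\end{remark}

\subsection{Two consequences of the Hodge index theorem}

\begin{lemma}\label{lem:hodge}
Let $Y$ be a smooth projective variety of dimension $m\ge2$. Let $H$ be big and globally generated, and let $F,G$ be nef. Then
\[
(F^2H^{m-2})(H^m)\le(FH^{m-1})^2,\qquad (FGH^{m-2})(H^m)\le2\,(FH^{m-1})(GH^{m-1}).
\]
\end{lemma}

\begin{proof}
Cutting by general members of $|H|$ we may assume $m=2$. Write $F=sH+F_0$ and $G=tH+G_0$ with $F_0H=G_0H=0$. The form is negative definite on $H^\perp$, which gives the first inequality. Since $F^2,G^2\ge0$, one has $-F_0^2\le s^2H^2$ and $-G_0^2\le t^2H^2$. By Cauchy--Schwarz $F_0G_0\le stH^2$, which gives the second.
\end{proof}

\subsection{Positivity for smooth coverings}\label{ss:positivity}
From here until the end of \S\ref{sec:applications}, $X$ is smooth and $N\ge2$. Let $R\sim K_X+(n+1)H$ be the ramification divisor, defined by the Jacobian determinant of $f$, and put
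\[
L=R+H,\qquad d=R\cdot H^{n-1}.
\]
The trace gives a splitting $f_*\cO_X=\cO_{\PP^n}\oplus E^\vee$, where $E$ is the \emph{Tschirnhausen bundle}. We use two known facts.
\begin{enumerate}
\item[(P1)] If $H$ is ample and globally generated on a smooth projective $n$-fold $X$, then $K_X+(n+1)H$ is globally generated and $K_X+(n+2)H$ is very ample \cite[Example 1.8.23]{PAG}. Thus $R$ is globally generated, $L$ is very ample, and $\Omega_X(2L)$ is globally generated.
\item[(P2)] The bundle $E(-1)$ is globally generated \cite{La}, \cite[\S6.3.D]{PAG}.
\end{enumerate}
The Riemann--Hurwitz formula over a general line gives $d\ge2N-2\ge N$. For $n\ge2$, Lemma~\ref{lem:hodge} then yields
\begin{equation}\label{eq:RL}
R\cdot L\cdot H^{n-2}\le L^2\cdot H^{n-2}\le\frac{(d+N)^2}{N}\le\frac{4d^2}{N}.
\end{equation}

Let $V$ be a scheme finite over $\PP^n$, and let $q:V\times_{\PP^n}X\to V$ and $p:V\times_{\PP^n}X\to X$ be the projections. For a cycle $\alpha$ on $V$ and a product $\gamma$ of $k$ divisor classes on $X$, one has
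\begin{equation}\label{eq:push}
q_*(p^*\gamma\cdot q^*\alpha)=(\gamma\cdot H^{n-k})\;H^k\cdot\alpha .
\end{equation}
Indeed, the refined pull-back by the diagonal of $\PP^n$ commutes with push-forward along $\mathrm{id}\times f$ \cite[Theorem 6.2]{Fu}, and $f_*\gamma=(\gamma\cdot H^{n-k})H^k$.

\section{Points of high local degree: bounds on the slope}\label{sec:slope}

\begin{definition}
The \emph{slope} of a non-zero effective cycle $Z$ of dimension $m\ge1$ on $X$ is
\[
\lambda(Z)=\frac{L\cdot H^{m-1}\cdot Z}{H^m\cdot Z}.
\]
\end{definition}

Note that $\lambda(X)=(d+N)/N\le2d/N$. Since $H$ is ample, the slope of a cycle is a weighted average of the slopes of its components.

\begin{proposition}\label{prop:slope}
For $1\le a\le\min(N,n+1)$ there is an irreducible closed subvariety $Z_a\subset X$ of dimension $n+1-a$ on which $e_f\ge a$. If $a\le n$, it can be chosen with
\[
\lambda(Z_a)\le2^a\,d/N .
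\]
\end{proposition}

\begin{proof}
Take $Z_1=X$. Suppose that $Z=Z_a$ has been found, with $a<N$ and $m=\dim Z\ge1$. It is enough to produce a non-zero effective $(m-1)$-cycle $P$, supported on $Z\cap\{e_f>a\}$, such that $\lambda(P)\le2\lambda(Z)$ if $m\ge2$. A suitable component of $P$ is then $Z_{a+1}$.

If $e_f>a$ on all of $Z$, take for $P$ the intersection of $Z$ with a general member of $|H|$.

Otherwise let $\mu:Y\to Z$ be a resolution and put $g=f\mu$. Let $U\subset Y$ be the dense open set where $e_f\circ\mu=a$. The finite flat morphism $U\times_{\PP^n}X\to U$ has the section $u\mapsto(u,\mu(u))$. The local degree is constant along this section, so by \S\ref{ss:local} its image is open as well as closed. The characteristic function of the image is an idempotent
\[
\varepsilon\in H^0(U,g^*f_*\cO_X)=H^0(U,\cO_U)\oplus H^0(U,g^*E^\vee).
\]
Since $a<N$, the function $\varepsilon$ is not constant on the fibers, so its second component is non-zero. By (P2), $E^\vee$ is a subbundle of a sum of copies of $\cO(-1)$. We obtain a non-zero section of $g^*\cO(-1)$ on $U$. Multiplying it by a general linear form gives a non-constant regular function $\varphi$ on $U$.

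After blowing up $Y$, we may assume that $\varphi$ is a morphism $Y\to\PP^1$. The divisor $F=\varphi^*(\infty)$ is nef and disjoint from $U$. Hence $P=\mu_*F$ is supported on $\{e_f>a\}$. It is non-zero, because $F$ is linearly equivalent to a general fiber of $\varphi$, so that $F\cdot H^{m-1}>0$. For $m\ge2$, Lemma~\ref{lem:hodge} applied to $F$ and $\mu^*L$ gives $\lambda(P)\le2\lambda(Z)$.
\end{proof}

\begin{remark}
Without the bound on the slope, Proposition~\ref{prop:slope} is the theorem of~\cite{GL}. The link between that theorem and the positivity of $E$ is due to Lazarsfeld.
\end{remark}

\section{Collisions of sheets: upper bounds}\label{sec:collisions}

Throughout this section we assume that $e_f\le2n$ on $X$, and we put $\rho=\binom{3n-1}{n}$.

Let $\Gamma$ be a smooth irreducible projective curve and $y:\Gamma\to\PP^n$ a morphism. Let $x_1,\dots,x_s:\Gamma\to X$ be distinct lifts of $y$. Denote by $e_i$ the generic value of $e_f\circ x_i$, and put $\ell_i=\deg x_i^*L$.

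The scheme $T=\Gamma\times_{\PP^n}X$ is finite and flat over $\Gamma$, with projections $q:T\to\Gamma$ and $p:T\to X$. Its generic fiber is the disjoint union of local schemes supported at $x_1,\dots,x_s$ and of a remaining part. Let $A_1,\dots,A_s$ and $A'$ be their scheme-theoretic closures in $T$, and let $A=A_1\cup\dots\cup A_s$. All of these are flat over $\Gamma$. Since $\cO_T$ is torsion free over $\Gamma$, the ideals of $A$ and $A'$ in $T$ satisfy
\begin{equation}\label{eq:ann}
\cI_A=\Ann(\cI_{A'}),\qquad\cI_{A'}=\Ann(\cI_A),\qquad\cI_A\cap\cI_{A'}=0 .
\end{equation}

\subsection{The degree of a group of sheets}

\begin{lemma}\label{lem:jets}
One has $\deg q_*\cO_{A_i}\le6n\rho\,\ell_i$.
\end{lemma}

\begin{proof}
Write $x=x_i$ and $\ell=\ell_i$, and let $\cI$ be the ideal of the graph of $x$ in $\Gamma\times X$. For a line bundle $M$ on $X$, let $\cP(M)$ be the direct image on $\Gamma$ of $M\otimes\cO_{\Gamma\times X}/\cI^{2n}$. This is a vector bundle of rank $\rho$. It has a filtration with quotients
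\[
x^*(\Sym^j\Omega_X\otimes M),\qquad0\le j\le2n-1 .
\]
The slope of the bundle $x^*\Sym^j\Omega_X$ is $\frac jn\deg x^*K_X\le2\ell$. Hence $\deg\cP(\cO_X)\le2\rho\ell$.

The generic fiber of $A_i$ has length $e_i\le2n$, so $\cI^{2n}$ vanishes on $A_i$. We get an exact sequence
\[
0\to\cK\to\cP(\cO_X)\to q_*\cO_{A_i}\to0 .
\]
The ideal of $T$ in $\Gamma\times X$ is generated by sections of $y^*\cO(1)\boxtimes\cO_X(H)$, namely by the $2\times2$ minors that define the diagonal of $\PP^n$. Multiplication by these sections gives a generically surjective map from a sum of copies of
\[
\mathcal Q=y^*\cO(-1)\otimes\cP(\cO_X(-H))
\]
to $\cK$. The bundle $\mathcal Q\otimes x^*\cO_X(4nL)$ is an iterated extension of the bundles
\[
x^*\Big(\Sym^j\big(\Omega_X(2L)\big)\otimes\cO_X\big((4n-2-2j)L+2R\big)\Big),
\]
so it is nef by (P1). Therefore $\cK\otimes x^*\cO_X(4nL)$ has non-negative degree, and $\deg\cK\ge-4n\rho\ell$. We conclude that $\deg q_*\cO_{A_i}\le(4n+2)\rho\ell\le6n\rho\ell$.
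\end{proof}

\subsection{Simple collisions}

\begin{definition}
A \emph{simple collision} is a point of $A\cap A'$ at which $A'\to\Gamma$ has local degree one, that is, is a local isomorphism.
\end{definition}

\begin{proposition}\label{prop:collisions}
With the sum on the left taken over all simple collisions $z$,
\[
\sum_z\ord_z\big(p^*R|_{A'}\big)\le(12n\rho+2n)\sum_{i=1}^s\ell_i .
\]
\end{proposition}

\begin{proof}
Let $z=(t,x)$ be a simple collision and let $O=\widehat\cO_{\Gamma,t}$. Take local coordinates on $X$ at $x$ and subtract from them their values along the local section $A'$. This gives functions $u_1,\dots,u_n$ such that
\[
\widehat\cO_{T,z}=O[[u_1,\dots,u_n]]/(g_1,\dots,g_n),\qquad\cI_{A'}=(u_1,\dots,u_n),
\]
where the $g_i$ are the coordinates of $f-y$. Write $g_i=\sum_jc_{ij}u_j$. Both $(g_i)$ and $(u_j)$ are regular sequences, so $(g):(u)=(g,\det(c_{ij}))$ by the standard linkage formula. By~\eqref{eq:ann}, $\det(c_{ij})$ generates $\cI_A$ at $z$. Its restriction to $u=0$ is the Jacobian determinant of $f$ along $A'$. Thus
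\begin{equation}\label{eq:locallength}
\ord_z\big(p^*R|_{A'}\big)=\length_z(A\cap A').
\end{equation}

It remains to bound the total length of $A\cap A'$. By~\eqref{eq:ann} there is an exact sequence
\[
0\to\cI_{A'}\to\cO_A\to\cO_{A\cap A'}\to0 .
\]
By base change $\omega_{T/\Gamma}=p^*\cO_X(R)$, and so
\[
\cI_{A'}=\mathcal Hom_T(\cO_A,\cO_T)=\omega_{A/\Gamma}\otimes p^*\cO_X(-R).
\]
Duality for the finite flat map $A\to\Gamma$ gives $q_*\omega_{A/\Gamma}=(q_*\cO_A)^\vee$. The sheaf $\omega_{A/\Gamma}$ has length $e_i$ at the generic point of $A_i$. By Riemann--Roch,
\[
\deg q_*\cI_{A'}=-\deg q_*\cO_A-\sum_ie_i\deg x_i^*R ,
\]
and therefore
\begin{equation}\label{eq:length}
\length(A\cap A')=2\deg q_*\cO_A+\sum_ie_i\deg x_i^*R .
\end{equation}
Finally, $q_*\cO_A$ is a subsheaf of $\bigoplus_iq_*\cO_{A_i}$ of the same rank, $e_i\le2n$, and $0\le\deg x_i^*R\le\ell_i$. The result follows from \eqref{eq:locallength}, \eqref{eq:length} and Lemma~\ref{lem:jets}.
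\end{proof}

\section{Hook types: existence}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f:X\to\PP^n$ be a branched covering of degree $N$ with $X$ smooth. Let $\ba=(a,2,\dots,2)$ be a ramification type with $c=c(\ba)\le n$. If $N\ge c^2\,16^{c+1}$, then $\Sigma_\ba(f)$ is non-empty and has dimension at least $n-c$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:section} we may assume $c=n$. The number of parts of $\ba$ after the first is then $m=n+1-a$. The case $m=0$ is contained in Proposition~\ref{prop:slope}, so let $m\ge1$. In particular $2\le a\le n$.

The sum of the parts is $a+2m\le2n$. If $e_f(x)\ge2n$ for some $x$, then $f(x)\in\Sigma_\ba(f)$. We may therefore assume that $e_f\le2n$ everywhere, so that \S\ref{sec:collisions} applies.

Let $Z=Z_a$ be the $m$-dimensional variety of Proposition~\ref{prop:slope}. For $0\le j\le m$ put
\[
X_j=Z\times_{\PP^n}\underbrace{X\times_{\PP^n}\cdots\times_{\PP^n}X}_{j}.
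\]
Let $p_0,\dots,p_j:X_j\to X$ be the projections, and write $R_i=p_i^*R$ and $L_i=p_i^*L$. Consider the closed subset
\[
S_j=\{(x_0,\dots,x_j)\in X_j\mid ax_0+2x_1+\dots+2x_j\le f^*f(x_0)\}.
\]
We must show that $S_m\ne\emptyset$. We construct effective $(m-j)$-cycles $\alpha_j$, supported on $S_j$, such that:
\begin{enumerate}
\item[(A$_j$)] $R_1\cdots R_j\cdot[X_j]-\alpha_j$ is rationally equivalent to an effective cycle;
\item[(B$_j$)] $\displaystyle\deg\alpha_j\ge\Big(1-\frac{j\,n\,16^{n+1}}{N}\Big)d^j\deg Z$.
\end{enumerate}
Since $m<n$, property (B$_m$) implies $\alpha_m\ne0$. Start with $\alpha_0=[Z]$, and suppose that $\alpha_j$ has been constructed for some $j<m$.

\smallskip\noindent\emph{Step 1: construction of $\alpha_{j+1}$.}
Let $q:X_{j+1}\to X_j$ be the projection, which is finite and flat. For a component $V$ of $\alpha_j$ write $q^*[V]=\sum_We_W[W]$. Each $W$ dominates $V$, and $e_W$ is the generic value of $e_f\circ p_{j+1}$ on $W$. Since $R$ is globally generated, the class $e_WR_{j+1}\cdot[W]$ is represented by an effective cycle on $W$. There are three cases.
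\begin{enumerate}
\item[(i)] One has $p_{j+1}=p_i$ on $W$ for some $i\le j$. We discard this cycle.
\item[(ii)] We are not in case (i), and $e_W\ge2$. A general point of $W$ lies in $S_{j+1}$, hence $W\subset S_{j+1}$. We keep the whole cycle.
\item[(iii)] We are not in case (i), and $e_W=1$. Then $W$ is not contained in the divisor $p_{j+1}^*R$, and we use the representative cut out by this divisor. We keep its components that lie in $S_{j+1}$ and discard the others.
\end{enumerate}
Summing what is kept over the components of $\alpha_j$, with their multiplicities, gives an effective cycle $\alpha_{j+1}$ supported on $S_{j+1}$. Summing what is discarded gives an effective cycle $\beta$, and
\begin{equation}\label{eq:split}
\alpha_{j+1}+\beta\sim R_{j+1}\cdot q^*\alpha_j .
\end{equation}
Since $R_{j+1}$ is globally generated, (A$_j$) implies (A$_{j+1}$).

\smallskip\noindent\emph{Step 2: the discarded cycle.}
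We claim that
\begin{equation}\label{eq:discard}
\deg\beta\le8n\,8^n\sum_{i=0}^j\deg(L_i\cdot\alpha_j).
\end{equation}
Fix $V$. In case (i), $W$ is the graph of $p_i|_V$, and the discarded cycle has degree
\[
e_W\deg(R_i\cdot V)\le2n\deg(L_i\cdot V).
\]

Let $D$ be the sum of the cycles discarded over $V$ in case (iii). Cut by the preimages of $\dim V-1$ general hyperplanes of $\PP^n$. This turns $V$ into a reduced one-cycle and $D$ into a zero-cycle of the same degree, disjoint from $S_{j+1}$. Let $\Gamma$ be the normalization of a component of this one-cycle. Apply \S\ref{sec:collisions} to the distinct maps among $p_0,\dots,p_j:\Gamma\to X$. The hyperplanes being general, the components $W$ of type (iii) give rise to the components of $A'$ of multiplicity one. Proper intersections with Cartier divisors commute. Hence $\deg D$ is the sum, over all $\Gamma$, of the intersection numbers of $p^*R$ with these components of $A'$ at the points that do not map to $S_{j+1}$.

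We check that each such point $z=(t,x)$ is a simple collision. Let $w$ be the coefficient of $x$ in the cycle
\[
a\,p_0(t)+2p_1(t)+\dots+2p_j(t).
\]
The point $t$ maps to $S_j$ and $z$ does not map to $S_{j+1}$, so $e_f(x)\le w+1$. The general point of $\Gamma$ also maps to $S_j$, so $A\to\Gamma$ has local degree at least $w$ at $z$. The local degrees of $A$ and $A'$ at $z$ add up to $e_f(x)$, and $z\in A'$. Thus $A'$ has local degree exactly one at $z$. Moreover $z\in A$, since $x\in R$ means that $e_f(x)\ge2$.

Proposition~\ref{prop:collisions}, summed over all $\Gamma$, now gives
\[
\deg D\le(12n\rho+2n)\sum_{i=0}^j\deg(L_i\cdot V).
\]
Since $\rho\le2^{3n-1}$, one has $12n\rho+4n\le16n\rho\le8n\,8^n$. This proves~\eqref{eq:discard}.

\smallskip\noindent\emph{Step 3: the loss is of order $1/N$.}
The classes $L_i$ and $H$ are nef. By (A$_j$) we may therefore bound $\deg(L_i\cdot\alpha_j)$ from above by replacing $\alpha_j$ with $R_1\cdots R_j\cdot[X_j]$. The resulting numbers are computed by~\eqref{eq:push}. For $i=0$, Proposition~\ref{prop:slope} gives
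\[
\deg(L_0\cdot\alpha_j)\le d^j\,\lambda(Z)\deg Z\le\frac{2^n}{N}\,d^{j+1}\deg Z .
\]
For $1\le i\le j$, inequality~\eqref{eq:RL} gives
\[
\deg(L_i\cdot\alpha_j)\le d^{j-1}\,(R\cdot L\cdot H^{n-2})\deg Z\le\frac4N\,d^{j+1}\deg Z .
\]
As $4j\le4(n-2)\le2^n$, it follows from~\eqref{eq:discard} that
\[
\deg\beta\le\frac{8n\,8^n\,2^{n+1}}{N}\,d^{j+1}\deg Z=\frac{n\,16^{n+1}}{N}\,d^{j+1}\deg Z .
\]
By \eqref{eq:split} and~\eqref{eq:push}, $\deg\alpha_{j+1}=d\deg\alpha_j-\deg\beta$. Hence (B$_j$) implies (B$_{j+1}$).
\end{proof}

\section{Applications}\label{sec:applications}

We first note that the condition $c(\ba)\le n$ and the dimension $n-c$ in Theorem~\ref{thm:main} are optimal.

\begin{example}\label{ex:hypersurface}
Let $X\subset\PP^{n+1}$ be defined by $z^N+g_1z^{N-1}+\dots+g_N=0$, where $g_i$ is a general form of degree $i$ on $\PP^n$. Let $f$ be the projection that forgets $z$. The monic polynomials of degree $N$ that are divisible by some $\prod_i(z-z_i)^{a_i}$ form a set of codimension at least $c(\ba)$. The bundle $\bigoplus_{i=1}^N\cO(i)$ is globally generated. A dimension count therefore gives $\dim\Sigma_\ba(f)\le n-c(\ba)$, and $\Sigma_\ba(f)=\emptyset$ if $c(\ba)>n$.
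\end{example}

Every type with $c(\ba)\le3$ is a hook type, up to the order of its parts. This gives a complete answer in low dimension.

\begin{corollary}
Let $n\le3$ and $N\ge n^2\,16^{n+1}$. A ramification type $\ba$ occurs in every branched covering of $\PP^n$ of degree $N$ with smooth source if and only if $c(\ba)\le n$.
\end{corollary}

The hook type furthest from the one in~\cite{GL} is $(2,\dots,2)$.

\begin{corollary}
If $X$ is smooth and $N\ge n^2\,16^{n+1}$, then there is a point $y\in\PP^n$ with
\[
\sum_{f(x)=y}\left\lfloor\frac{e_f(x)}2\right\rfloor\ge n .
\]
In particular, at least $2n$ sheets are ramified over $y$.
\end{corollary}

When the covering has no excess ramification, the points in~\eqref{eq:locus} are distinct.

\begin{corollary}
Suppose that $X$ is smooth, $N\ge n^2\,16^{n+1}$, and $\Sigma_\bb(f)=\emptyset$ whenever $c(\bb)>n$. Then for each $2\le a\le n+1$ there is a fiber with exactly $n+2-a$ ramification points, of local degrees $a,2,\dots,2$.
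\end{corollary}

\begin{proof}
Take $y\in\Sigma_\ba(f)$, where $\ba=(a,2,\dots,2)$ and $c(\ba)=n$. Let $\bb$ be the list of local degrees of all ramification points over $y$. If two of the points $x_i$ coincided, or if the fiber had any further ramification, we would have $c(\bb)>n$.
\end{proof}

\section{A look at small degree: the type $(2,2)$}\label{sec:small}

In this section $X$ is only assumed to be normal. We use Mumford's intersection theory on normal surfaces~\cite{Mu}. It satisfies the projection formula and the Hodge index theorem, and local intersection numbers of effective divisors without common components are non-negative.

\begin{lemma}\label{lem:triple}
Let $f:(X,x)\to(\CC^2,0)$ be a finite map of degree $3$ from a normal surface germ. Suppose that its discriminant $\Delta$ is reduced. Put $B=\{\Delta=0\}$ and write $f^*B=2R+C$, where $R$ is the ramification curve. Then for every vector field $\partial$ with $\partial\Delta$ prime to $\Delta$,
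\[
(R\cdot C)_x\le\tfrac23\,\big(B\cdot\{\partial\Delta=0\}\big)_0 .
\]
\end{lemma}

\begin{proof}
The algebra $\cO_{X,x}$ is free of rank $3$ over $\cO_{\CC^2,0}$. We use the correspondence between cubic algebras and binary cubic forms, see \cite{Mi} and \cite[\S4]{GGS}. There is a basis $1,\omega,\theta$ with
\[
\omega\theta=-c_0c_3,\qquad\omega^2=-c_0c_2+c_1\omega-c_0\theta,\qquad\theta^2=-c_1c_3+c_3\omega-c_2\theta ,
\]
and
\[
\Delta=c_1^2c_2^2-4c_0c_2^3-4c_1^3c_3+18c_0c_1c_2c_3-27c_0^2c_3^2
\]
is the discriminant of $F=c_0u^3+c_1u^2v+c_2uv^2+c_3v^3$. Changes of basis correspond to the action of $GL_2$ on $F$, twisted by the determinant. They multiply $\Delta$ by a unit.

Parametrize the normalization of a branch $b$ of $B$ by $t$. Over $\CC((t))$ the form $F$ has one double root and one simple root. Apply an element of $GL_2(\CC[[t]])$ to the restrictions of both $F$ and $\partial F$ to $b$, so as to move the double root to $(1:0)$. Then $c_0=c_1=0$ and $c_2\ne0$. Put $\nu_b=\ord_tc_2$. At such a form the differential of the discriminant is $-4c_2^3\,dc_0$. Hence
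\begin{equation}\label{eq:polar}
\ord_t(\partial\Delta|_b)\ge3\nu_b .
\end{equation}
The two points of $X$ over the branch are given by $(\omega,\theta)=(0,0)$ and $(\omega,\theta)=(0,-c_2)$. Let $z\in\cO_{X,x}$ be a general $\CC$-linear combination of the original basis. Then on every branch $b$ the difference of the values of $z$ at these two points has order exactly $\nu_b$.

Factor the characteristic polynomial of $z$ as $(\tau-z)\psi(\tau)$, with $\psi\in\cO_{X,x}[\tau]$, and let $h\in\cO_{X,x}$ be the discriminant of $\psi$. On a fiber $x'+x''+x'''$ one has $h(x')=(z(x'')-z(x'''))^2$. So $h$ vanishes on the reduced curve $C$, and it has order $2\nu_b$ on the branch of $R$ over $b$. Therefore
\[
(R\cdot C)_x\le(R\cdot\divi h)_x=2\sum_b\nu_b ,
\]
and the lemma follows from~\eqref{eq:polar}.
\end{proof}

\begin{theorem}\label{thm:six}
Let $f:X\to\PP^n$ be a branched covering of degree $N\ge6$, with $X$ normal and $n\ge2$. Then $\Sigma_{(2,2)}(f)$ is non-empty and has dimension at least $n-2$.
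\end{theorem}

\begin{proof}
By Remark~\ref{rem:section} we may assume $n=2$. Suppose that $\Sigma_{(2,2)}(f)=\emptyset$. Then $e_f\le3$, and each fiber has at most one ramification point. By purity the branch locus is a non-empty reduced curve $B$. Let $d$ be its degree. The reduced ramification curve $R$ maps bijectively onto $B$.

Suppose first that $e_f=3$ generically on a component $R_1$ of $R$. Then $e_f=3$ on all of $R_1$. By \S\ref{ss:local}, $R_1$ is open and closed in $f^{-1}(f(R_1))$. The latter set supports an ample divisor, so it is connected. This forces $N=3$, a contradiction.

Thus the ramification is generically simple, and $f^*B=2R+C$, where $C$ has no component in common with $R$. Since $R\cdot H=d$ and $H^2=N$, the Hodge index theorem gives $R^2\le d^2/N$. Since $R\cdot f^*B=d^2$, we obtain
\begin{equation}\label{eq:RClower}
R\cdot C=d^2-2R^2\ge d^2\Big(1-\frac2N\Big).
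\end{equation}

Let $x\in R\cap C$ and $y=f(x)$. The other points over $y$ are unramified, so near $y$ the curve $B$ is the branch curve of the germ of $f$ at $x$. If this germ had degree $2$, the preimage of $B$ in it would be $R$ alone. Hence it has degree $3$, and Lemma~\ref{lem:triple} applies. Let $G$ be an equation of $B$. A general polar curve $\{\partial G=0\}$ has degree $d-1$ and no component in common with $B$. Locally $\partial G|_B$ and $\partial\Delta|_B$ differ by a unit. Summing over $x$ and using B\'ezout's theorem, we get
\begin{equation}\label{eq:RCupper}
R\cdot C\le\tfrac23\,d(d-1).
\end{equation}
Inequalities \eqref{eq:RClower} and \eqref{eq:RCupper} give $N<6$.
\end{proof}

\begin{corollary}
Let $B\subset\PP^2$ be a reduced curve all of whose singular points are of type $A_{2k}$, for varying $k$. If an epimorphism $\pi_1(\PP^2\setminus B)\to\mathfrak S_N$ sends meridians to transpositions, then $N\le5$.
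\end{corollary}

\begin{proof}
The epimorphism defines a normal branched covering of degree $N$. Its points over $y$ correspond to the orbits of the local fundamental group at $y$. At a point of type $A_{2k}$ this group is generated by two meridians that are conjugate in it. Their images cannot be disjoint transpositions. So at most three sheets are ramified over any point, and Theorem~\ref{thm:six} applies.
\end{proof}

\begin{example}
A general net of conics defines a covering $\PP^2\to\PP^2$ of degree $4$. Its branch curve is the dual of a smooth cubic, a sextic with nine cusps and no nodes. Hence $\Sigma_{(2,2)}=\emptyset$. So the obvious condition $N\ge\sum_i a_i$ is not sufficient in Theorems \ref{thm:main} and~\ref{thm:six}.
\end{example}

\begin{remark}
We do not know whether Theorem~\ref{thm:six} holds for $n=2$ and $N=5$. A counterexample which is a generic covering in the sense of~\cite{Ku} would have a branch curve with $\kappa$ ordinary cusps and no other singularities. Then $R\cdot C=2\kappa$, and \eqref{eq:RClower} gives $\kappa\ge\frac3{10}d^2$. This is close to, but not excluded by, Langer's asymptotic bound $\frac{125+\sqrt{73}}{432}\,d^2\approx0.309\,d^2$ for the number of cusps~\cite{Lan}.
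\end{remark}

\end{document}
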